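\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.15in]{geometry}
\usepackage[hidelinks]{hyperref}
\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Fq}{\mathbb F_q}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\Fpbar}{\overline{\mathbb F}_p}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Lpsi}[1]{\mathcal L_\psi(#1)}
\newcommand{\Kl}{\mathrm{Kl}}
\newcommand{\cW}{\mathcal W}
\newcommand{\Ggeom}{G_{\mathrm{geom}}}
\newcommand{\fg}{\mathfrak g}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
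\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}

\title[Constrained Kloosterman families on every subvariety]{Monodromy of Linearly Constrained Kloosterman Families on Every Subvariety}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11L05, 14F20; Secondary 11T23, 12H05, 14F30}
\keywords{Kloosterman sums, geometric monodromy, overconvergent $F$-isocrystals, differential Galois groups}

\begin{document}

\begin{abstract}
Let $p$ be an odd prime, and let $\mathcal W_n$ be the lisse sheaf of rank $r(n)=2^n-\binom n{\lfloor n/2\rfloor}$ on $\mathbb G_m^n$ that governs the sums of $\psi(u_1^{-1}+\cdots+u_n^{-1})$ over the hyperplanes $h_1u_1+\cdots+h_nu_n=-\lambda$. Ebadi proved that its geometric monodromy group is $\{g\in\mathrm{GL}_{r(n)}:\det(g)^p=1\}$. We determine the monodromy on every subvariety of positive dimension, once $p$ exceeds a bound that depends only on $n$. For $n\ge3$ and a subvariety contained in no diagonal $h_i=h_j$, the group is $\mathrm{Sp}_{r(n)}$ if $-h$ is a permutation of $h$ on the subvariety, and it contains $\mathrm{SL}_{r(n)}$ otherwise. Inside the diagonals the identity component is given by an independence theorem, which fails in characteristic three. For every odd $p$ we also show that a single coordinate line, with distinct fixed coordinates, carries the full group.
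\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix an odd prime $p$, a nontrivial additive character $\psi$ of $\Fp$ and $\lambda\in\Fp^\times$, and write $\psi_q=\psi\circ\Tr_{\Fq/\Fp}$. For $n\ge2$ and $h\in(\Fq^\times)^n$ consider
\[
\Sigma_n(h)=\sum_{\substack{u\in(\Fq^\times)^n\\ h_1u_1+\cdots+h_nu_n=-\lambda}}\psi_q\big(u_1^{-1}+\cdots+u_n^{-1}\big).
\]
Put
\[
r(n)=2^n-\binom n{\lfloor n/2\rfloor},\qquad m_{n,k}=\binom nk-\binom n{k-1},\qquad c_n(q)=\sum_{k=1}^{\lfloor n/2\rfloor}m_{n,k}q^{k-1}.
\]
Ebadi \cite[Th.~B]{Ebadi} constructed a lisse sheaf $\cW_n$ on $S=\Gm^n$, of rank $r(n)$ and pure of weight $n+1$, whose trace at $h$ is $q\big((-1)^{n-1}\Sigma_n(h)-c_n(q)\big)$. By \cite[Th.~E]{Ebadi}, its geometric monodromy group is
\[
\SL^{(p)}_{r(n)}=\{g\in\GL_{r(n)}:\det(g)^p=1\}.
\]
This describes the distribution of the sums when all $n$ parameters vary freely.

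Here we confine $h$ to an arbitrary subvariety. Three mechanisms can make the group smaller. The sheaf is symmetric in the coordinates, so for $n\ge3$ it splits where two of them agree. Its dual is its pullback by $h\mapsto-h$, so it is self-dual where $-h$ is a permutation of $h$. Its determinant is the Artin--Schreier sheaf of a multiple of $h_1+\cdots+h_n$, which may become trivial. In large characteristic there is no other mechanism.

\begin{mainthm}\label{thmA}
For every $n\ge3$ there is a constant $p_0(n)$ such that the following holds for all $p>p_0(n)$. Let $Z$ be a smooth connected variety over $\Fpbar$, and let $h\colon Z\to S$ be a nonconstant morphism whose coordinates $h_1,\dots,h_n$ are pairwise distinct functions.
\begin{enumerate}[(i)]
\item If $(-h_1,\dots,-h_n)$ is a permutation of $(h_1,\dots,h_n)$, then $\Ggeom(h^*\cW_n)=\Sp_{r(n)}$.
\item If it is not, and $h_1+\cdots+h_n=g^p-g$ for some $g\in\mathcal O(Z)$, then $\Ggeom(h^*\cW_n)=\SL_{r(n)}$.
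\item In all other cases $\Ggeom(h^*\cW_n)=\SL^{(p)}_{r(n)}$.
\end{enumerate}
\end{mainthm}

The constant $p_0(n)$ does not depend on $Z$ or $h$. For a fixed $p>p_0(n)$, the theorem applies to curves of any degree and genus, however wildly $h$ is ramified at infinity.

To allow equal coordinates we need the pieces into which the sheaf splits. A \emph{divisor} of degree $d$, over $Z$ or over a field, is a formal sum $D=\sum_{i=1}^mk_i[a_i]$, where the $a_i$ are distinct units and the $k_i$ are positive integers with sum $d$. Let $\Kl$ be the Kloosterman sheaf of rank two, and let $\cW_D$ be the lisse sheaf on $Z$ whose stalks are the parts of weight $d+1$ of
\begin{equation}\label{eq:H1}
H^1_c\Big(\Gm,\ \Lpsi{\lambda t}\otimes\bigotimes_{i=1}^m\Sym^{k_i}\Kl(a_it)\Big).
\end{equation}
Its rank is denoted by $r(D)$. If the function $a_i$ occurs $n_i$ times among the coordinates of $h$, the Clebsch--Gordan rule gives, geometrically,
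\begin{equation}\label{eq:split}
h^*\cW_n\cong\bigoplus_{0\le j_i\le n_i/2}\big(\cW_{\sum_i(n_i-2j_i)[a_i]}\big)^{\oplus\prod_im_{n_i,j_i}}.
\end{equation}
Put $-D=\sum k_i[-a_i]$ and $D^{(j)}=\sum k_i[a_i^{p^j}]$, and define
\[
P_D(y)=\prod_i(y-a_i)^{k_i}\quad\text{if }d\ge3,\qquad P_{[a]+[a']}(y)=y^2+aa'\quad\text{if }d=2,
\]
where $a=a'$ is allowed. We call $D$ \emph{constant} if $P_D\in\Fpbar[y]$, and \emph{even} if $P_D=P_{-D}$. We call $D$ and $D'$ \emph{equivalent} if $P_{D^{(j)}}=P_{\pm D'^{(j')}}$ for some $j,j'\ge0$ and some sign. Constant divisors and divisors of degree at most $1$ give sheaves with finite monodromy. Equivalent divisors give sheaves that are isomorphic or dual up to a twist of finite order (\S\ref{sec:WD}). Together with \eqref{eq:split}, the next theorem therefore determines $\Ggeom(h^*\cW_n)^0$ for every morphism $h$.

\begin{mainthm}\label{thmB}
For every $n\ge2$ there is a constant $p_0(n)$ such that the following holds for all $p>p_0(n)$. Let $Z$ be a smooth connected variety over $\Fpbar$, and let $D_1,\dots,D_s$ be nonconstant, pairwise inequivalent divisors over $Z$, of degrees between $2$ and $n$. Then
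\[
\Ggeom\big(\cW_{D_1}\oplus\cdots\oplus\cW_{D_s}\big)^0=G_1\times\cdots\times G_s,
\]
where $G_j=\Sp_{r(D_j)}$ if $D_j$ is even and $G_j=\SL_{r(D_j)}$ otherwise.
\end{mainthm}

A condition on $p$ is necessary here: Theorem~\ref{thmB} is false for $p=3$ (Proposition~\ref{prop:three}). Our proof gives no numerical value for $p_0(n)$, and we do not know whether Theorem~\ref{thmA} holds for all odd $p$. We can remove the condition for the coordinate lines $L_c=\{(h_1,c_2,\dots,c_n):h_1\in\Gm\}$.

\begin{mainthm}\label{thmC}
Let $n\ge2$, let $p$ be any odd prime, and let $c\in(\Fpbar^\times)^{n-1}$. Then $\Ggeom(\cW_n|_{L_c})=\SL^{(p)}_{r(n)}$ if and only if $c_2,\dots,c_n$ are distinct.
\end{mainthm}

\begin{mainthm}\label{thmD}
Let $h\colon Z\to S$ be as in Theorem~\ref{thmA}, or let $p$ be any odd prime and $h$ the inclusion of a line $L_c$ with $c_2,\dots,c_n$ distinct. There is a finite field of definition $\mathbb F_{q_0}$ such that, as $q\to\infty$ through powers of $q_0$, the numbers
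\[
q^{-(n-1)/2}\big((-1)^{n-1}\Sigma_n(h(x))-c_n(q)\big),\qquad x\in Z(\Fq),
\]
are equidistributed for the law of the trace of a Haar-random element of a maximal compact subgroup of $\Ggeom(h^*\cW_n)$.
\end{mainthm}

\subsection*{On the proofs}
On an arbitrary curve we have no control of the moments of the sums, and we work $p$-adically instead. Dwork's method gives an $F$-isocrystal with the same Frobenius eigenvalues as $\cW_D$. Its connection is explicit, of the form $d+\pi\Omega$ with $\pi^{p-1}=-p$. If the monodromy on a curve is too small, some tensor construction has a nonscalar endomorphism $T$ that commutes with the connection and with Frobenius. Modulo $p$, the normalized Frobenius has rank one, with image spanned by an explicit vector $\omega$. Hence $T$, minus a constant, kills $\omega$ and all its derivatives modulo $p$, and the Wronskian of $\omega$ vanishes modulo $\pi^{p-1}$. This Wronskian is a polynomial in $\pi$ of bounded degree. For large $p$ it must therefore vanish when $\pi$ is replaced by an indeterminate $z$.

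This is a system of differential equations for the curve that no longer involves $p$, so it suffices to show that it has no solution in characteristic zero. There the connection extends flatly in the direction of $z$, and we reduce the question to the differential Galois group in that direction. We compute this group by a second use of the Frobenius structure, at an auxiliary prime. The argument for Theorem~\ref{thmC} is separate and purely $\ell$-adic.

\subsection*{Logical structure}
Theorem~\ref{thmB} follows from Proposition~\ref{prop:transfer}, which combines the Frobenius structure of Proposition~\ref{prop:frob} with the nonvanishing of the Wronskian (Theorem~\ref{thm:wronskian}). The latter rests on Lemma~\ref{lem:spectrum} and Theorem~\ref{thm:galois}, and Theorem~\ref{thm:galois} on Propositions~\ref{prop:lie} and~\ref{prop:frob}. Up to this point we use from \cite{Ebadi} only the construction of the sheaves. Theorems~\ref{thmA} and~\ref{thmD} also use the determinant formula \cite[Th.~E(i)]{Ebadi}, and Theorem~\ref{thmC} uses the local monodromy \cite[Th.~C]{Ebadi}.

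\subsection*{Relation to other work}
The monodromy theorems of \cite{Ebadi} and of its companion \cite{EbadiMoments}, which includes characteristic two, concern the whole torus. For $n\ge3$ they rest on a fourth moment over all $n$ parameters. The sequel \cite{EbadiRH} studies the $L$-functions of the family.

Katz \cite[Ch.~14]{ESDE} compares $\ell$-adic monodromy groups with differential Galois groups for a family fixed in characteristic zero, with a bound on $p$ that depends on the family. Xu and Zhu \cite{XZ} compute the monodromy of generalized Kloosterman sheaves through their $F$-isocrystals. Urbanik \cite{Urbanik} uses jets of period maps to constrain loci of algebraic cycles in large characteristic, and Jiang \cite{Jiang} applies $p$-adic monodromy to unlikely intersections modulo $p$. Our passage to characteristic zero is in the spirit of \cite{Urbanik}.

The construction in Section~\ref{sec:frob} follows Dwork \cite{Dwork} and Robba \cite{Robba}. That Frobenius determines the Hodge filtration modulo $p$ is Mazur's principle \cite{Mazur}. Comparing the degree of a Wronskian with its order of vanishing is the device of Shidlovskii's lemma, and the test by the symmetric square comes from Beukers, Brownawell and Heckman \cite{BBH}. The extension of the connection in the variable $z$ has the shape of Dubrovin's connection in quantum cohomology.

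\subsection*{Organization}
Section~\ref{sec:prelim} contains preliminaries. Section~\ref{sec:connection} introduces the connection, and Section~\ref{sec:frob} its Frobenius structure. The Wronskian is treated in Section~\ref{sec:wronskian}. Theorems~\ref{thmA} and~\ref{thmB} are proved in Section~\ref{sec:monodromy}, Theorem~\ref{thmC} in Section~\ref{sec:small}, and Theorem~\ref{thmD} in Section~\ref{sec:equi}.

\section{Notation and preliminaries}\label{sec:prelim}

\subsection{Conventions}
Replacing $h$ by $-h/\lambda$, and $a_i$ by $-a_i/\lambda$, affects none of the statements, so we take $\lambda=-1$. All divisors have degree at most $n$. A prime is \emph{large} if it exceeds a bound depending only on $n$, and implied constants depend only on $n$. We fix $\ell\ne p$ and isomorphisms $\overline{\mathbb Q}_\ell\cong\mathbb C\cong\overline{\mathbb Q}_p$. A pure lisse sheaf on a smooth variety is geometrically semisimple, and its group $\Ggeom^0$ is semisimple \cite[3.4.1(iii) and 1.3.9]{Deligne}. We write $\End^0$ for endomorphisms of trace zero.

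\subsection{The sheaves \texorpdfstring{$\cW_D$}{WD}}\label{sec:WD}
The coefficient sheaf in \eqref{eq:H1} is a direct summand of the one formed with tensor powers in place of symmetric powers. So the following facts are inherited from \cite[Prop.~4.2 and Th.~5.3]{Ebadi}. The groups \eqref{eq:H1} form a lisse sheaf in the parameter $a\in\Gm^m$, and the other $H^i_c$ vanish. The number of eigenvalues of weight at most $d$ is the number of Jordan blocks of the unipotent monodromy at $t=0$, and all other eigenvalues have weight $d+1$. The sheaf $\cW_D$ is the pullback by $a\colon Z\to\Gm^m$ of the quotient of weight $d+1$. It has rank $d$ when $d\le1$.

There are geometric isomorphisms
\begin{equation}\label{eq:symmetries}
\cW_{D^{(1)}}\cong\cW_D,\qquad\cW_{-D}\cong\cW_D^\vee,\qquad\cW_{[a]+[a']}\cong\Kl(aa')\otimes\Lpsi{a+a'}.
\end{equation}
The first holds because the sheaf on $\Gm^m$ is defined over $\Fp$. The other two follow from identities of traces, by purity and Chebotarev's theorem. Replacing $a$ by $-a$ conjugates the traces. The substitution $u_1^{-1}=a+x$, $u_2^{-1}=a'+aa'/x$ gives $\Sigma_2(a,a')+1=\psi_q(a+a')\sum_{x\ne0}\psi_q(x+aa'/x)$, as in \cite{EbadiMoments}.

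\subsection{Group theory}
We use three known facts over an algebraically closed field of characteristic zero.
\begin{itemize}
\item[(G1)] Let $\fg\subseteq\mathfrak{sl}(W)$ be semisimple and irreducible on $W$, with $\dim W\ge2$. If $\fg$ contains a nilpotent element of rank one \cite[Th.~1.5]{ESDE}, or acts irreducibly on $\Sym^2W$ \cite[\S2]{BBH}, then $\fg$ is $\mathfrak{sl}(W)$ or $\mathfrak{sp}(W)$.
\item[(G2)] Let $\fg_j$ be $\mathfrak{sl}(W_j)$ or $\mathfrak{sp}(W_j)$, with $\dim W_j\ge2$, and let $\fg$ be a proper subalgebra of $\prod_j\fg_j$ that maps onto every factor. Then for some $i\ne j$ the $\fg$-module $W_i$ is isomorphic to $W_j$ or to $W_j^\vee$; in particular $W_i\otimes W_j$ is reducible. This is the Goursat--Kolchin--Ribet lemma \cite[\S1.8]{ESDE}.
\item[(G3)] Let $\fg\subseteq\mathfrak{sl}(W)$ be simple and irreducible on $W$. Suppose that a semisimple element of $\fg$ has exactly two eigenvalues, with unequal multiplicities. Then either $\fg=\mathfrak{sl}(W)$, or $W$ is the $k$-th exterior power of the standard representation of $\mathfrak{sl}_{j+1}$, with $2\le k\le j-1$, and the multiplicities are $\binom jk$ and $\binom j{k-1}$ \cite[\S3]{Serre}, \cite[\S4]{Pink}.
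\end{itemize}

\section{The connection}\label{sec:connection}

\subsection{The operators}\label{sec:operators}
Fix positive integers $k_1,\dots,k_m$ with sum $d\ge2$. On $\mathrm{St}=\mathbb Zb_0\oplus\mathbb Zb_1$ define $e,f$ by $eb_0=b_1$, $fb_1=b_0$ and $eb_1=fb_0=0$. Let $H=\bigotimes_i\Sym^{k_i}\mathrm{St}$, and let $e_i,f_i$ be the derivations induced by $e,f$ on the $i$-th factor. The \emph{level} of a monomial is its number of factors $b_1$. Let $H^k$ be the part of level $k$, let $\mathbf 1$ be the monomial of level $0$, and let $\mu$ be the operator that multiplies $H^k$ by $k$. An operator $T$ has level $k$ if $[\mu,T]=kT$. Put
\[
E=\sum_ie_i,\qquad W=H\cap E(H\otimes\mathbb Q).
\]
We keep these letters after extension of scalars. By the theory of $\mathfrak{sl}_2$, the space $H\otimes\mathbb Q$ is a sum of graded Jordan blocks of $E$ centred at level $d/2$. One obtains $W\otimes\mathbb Q$ by deleting the lowest vector of each block. So the blocks of $W$ are centred at level $(d+1)/2$, its extreme parts $W^1$ and $W^d$ are lines, and $H/W$ has levels at most $d/2$.

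For parameters $a=(a_1,\dots,a_m)$ put $F=\sum_ia_if_i$, a nilpotent operator, and
\[
\Omega_i(a)=e_i+a_iE(1-F)^{-1}f_i,\qquad C(a)=E(1-F)^{-1}=\sum_{j=0}^dC_j,\qquad C_j=EF^j.
\]
These operators have entries in $\mathbb Z[a]$ and preserve $W$. The operator $C_j$ has level $1-j$, and $C(sa)=\sum_js^jC_j$. For a divisor $D=\sum k_i[a_i]$ over a field, $W_D$ denotes $W$ with these operators.

\begin{lemma}\label{lem:identities}
One has $\sum_i\Omega_i=C$, $[C,\Omega_i]=0$ and $a_i\,\partial C/\partial a_i=\Omega_i-[\mu,\Omega_i]$.
\end{lemma}

\begin{proof}
Put $R=(1-F)^{-1}$. The first identity is $E+ERF=ER$. As $E$ commutes with $e_i$ and $R$ with $f_i$,
\[
[ER,e_i]=a_iER\,[f_i,e_i]\,R,\qquad[ER,a_iERf_i]=a_iER\,[e_i,f_i]\,R,
\]
which gives the second. Both sides of the third equal $\sum_{j\ge0}(j+1)a_iEF^jf_i$.
\end{proof}

For the rest of this section, $D$ is a divisor of degree $d\ge2$ over an algebraically closed field $K$ of characteristic zero.

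\begin{lemma}\label{lem:spectrum}
Let $\partial$ be a derivation of $K$ with $\partial P_D\ne0$. Then $B=\sum_i(\partial a_i/a_i)\Omega_i$ has at least two distinct eigenvalues on $W$.
\end{lemma}

\begin{proof}
Suppose that $b$ is the only eigenvalue. By Lemma~\ref{lem:identities}, $[B,C]=0$ and $\partial C=B-[\mu,B]$. Taking traces on $W$, we get $\partial\Tr C^j=j\Tr(C^{j-1}B)=jb\Tr C^{j-1}$ for all $j\ge1$. By Vandermonde's determinant, $\partial y=b$ for every eigenvalue $y$ of $C$ on $W$.

For $\nu_i\in\{k_i,k_i-2,\dots,-k_i\}$ put $\rho_\nu=\sum_i\nu_i\sqrt{a_i}$. On $H$,
\[
\det(y-C)=\det(y-E-yF)=\prod_\nu\big(y-\sqrt y\,\rho_\nu\big).
\]
Since $CH\subseteq W$, the nonzero eigenvalues of $C$ on $W$ are the nonzero $\rho_\nu^2$, one for each pair $\pm\nu$. If $D=[a]+[a']$, the two eigenvalues are $(\sqrt a\pm\sqrt{a'})^2$, and we obtain $\partial(aa')=0$, a contradiction.

Let $d\ge3$. Then $H$ is a sum of modules $\Sym^{k_1}\otimes\Sym^l$, one of which has $l=d-k_1$. Such a module has $\min(k_1,l)+1$ Jordan blocks. This is at most half its dimension, and less than half if $\max(k_1,l)\ge2$. Hence $\dim W>\frac12\dim H$, so $0$ is an eigenvalue of $C$ on $W$, and $b=0$. Then $\partial\rho_\nu=0$ for all $\nu$, and so $\partial a_i=0$ for all $i$, again a contradiction.
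\end{proof}

\begin{lemma}\label{lem:simple}
The differential module $M_D=\big(W\otimes K(s),\ s\partial_s+C(sa)\big)$ is simple.
\end{lemma}

\begin{proof}
The connection $\partial_t+e/t+a_if$ is Bessel's equation. It has Galois group $\SL_2$ and exponential factors $\exp(\pm2\sqrt{a_it})$ at infinity. These factors differ for different $i$, so the joint Galois group is $\SL_2^m$ by (G2). Hence $\mathbf M=H\otimes K[t,t^{-1}]$, with $\nabla_t=\partial_t+E/t+F$, is an irreducible connection on $\Gm$. Its middle extension $\mathbf N\subseteq\mathbf M$ is a simple module over the Weyl algebra, and $\mathbf M/\mathbf N$ is supported at $0$. The eigenvalues of $t\nabla_t$ are negative integers on $\mathbf M/\mathbf N$, and nonnegative integers on every $H\otimes K[t]/(t^j)$. Therefore $H\otimes K[t]\subseteq\mathbf N$.

The generic fibre of the Fourier transform of $\mathbf N$ is the cokernel of $\nabla_t-\xi$ on $\mathbf N\otimes K(\xi)$, with the connection $\partial_\xi-t$. It is simple or zero. Multiplication by $t$ maps it to the cokernel of
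\[
t(\nabla_t-\xi)=t\partial_t+E-t(\xi-F)
\]
on $\mathbf M\otimes K(\xi)$. As $\xi-F$ and the operators $j+E$ with $j\ne0$ are invertible, this cokernel is $H\otimes K(\xi)$, and in it $\xi tw\equiv E(1-F/\xi)^{-1}w$ for $w\in H$. In the variable $s=1/\xi$ its connection is therefore $s\partial_s+C(sa)$, and the classes $tw$ span $M_D$. Thus $M_D$ is a nonzero submodule of the image of a simple module.
\end{proof}

\subsection{The Lie algebra of the operators}
By a \emph{similarity} we mean a linear isomorphism that intertwines each of $\mu,C_0,C_1,\dots$ up to an additive scalar. These operators act on duals and tensor constructions as elements of a Lie algebra.

\begin{lemma}\label{lem:recover}
\begin{enumerate}[(i)]
\item $W_D^\vee$ is similar to $W_{-D}$.
\item If $W_D$ is similar to $W_{D'}$, then $P_D=P_{D'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The symmetric form on $\mathrm{St}$ with $(b_0,b_1)=1$ and $(b_0,b_0)=(b_1,b_1)=0$ induces a nondegenerate form on $H$ for which all $e_i,f_i$ are self-adjoint. Then $\langle Ex,Ey\rangle=(Ex,y)$ is a nondegenerate symmetric form on $W$. For this form each $C_j$ is self-adjoint, and the adjoint of $\mu$ is $d+1-\mu$. So the dual is $W$ with the operators $\mu-d-1$ and $-C_j$. Conjugation by $(-1)^\mu$ turns $-C_j$ into $E(-F)^j$.

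(ii) We recover $P_D$ from data that a similarity preserves. The operator $\mu$ has $d$ distinct eigenvalues, so $d$ and the levels are preserved. The $C_j$ with $j\ne1$ are nilpotent, hence are intertwined exactly. After scaling, the vector $\omega=E\mathbf 1$, which spans $W^1$, is preserved. Since $C_1\omega=\sigma\omega$ with $\sigma=\sum k_ia_i$, the operator $\Lambda=C_1-\sigma$ is intertwined exactly too.

If $D=[a]+[a']$, then $C_2C_0\omega=4aa'\omega$, and we are done. Let $d\ge3$. The vectors $\omega_i=Ee_i\mathbf 1$ form a basis of $W^2$, with sum $E\omega$. From $f_jEe_i\mathbf 1=\delta_{ij}k_iE\mathbf 1+(k_j-2\delta_{ij})e_i\mathbf 1$ we get
\[
\Lambda\omega_i=k_ia_i\,E\omega-2a_i\omega_i.
\]
Define a linear form $\varphi$ on $W^2$ by $d\cdot E^{d-2}w=\varphi(w)E^{d-1}\omega$. Then $\varphi(\omega_i)=k_i$, and $\varphi(\Lambda\omega_i)=(d-2)k_ia_i$. So the operator
\[
Aw=\frac12\Big(\frac{\varphi(\Lambda w)}{d-2}\,E\omega-\Lambda w\Big)
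\]
satisfies $A\omega_i=a_i\omega_i$. The numbers $\varphi(A^jE\omega)=\sum_ik_ia_i^j$ are thus preserved, and they determine $P_D$.
\end{proof}

\begin{definition}\label{def:test}
Let $D,D'$ be divisors of degree at least $2$ over a field. A \emph{test space} is one of the following:
\begin{enumerate}[(I)]
\item $V=\Sym^2W_D$;
\item $V=\End^0W_D$, where $P_D\ne P_{-D}$;
\item $V=W_D\otimes W_{D'}$, where $P_{D'}\ne P_D$ and $P_{D'}\ne P_{-D}$.
\end{enumerate}
In each case the part of $V$ of lowest level is a line. Let $\omega_V$ be a generator of it that is defined over $\mathbb Z$. In case (III), the letter $a$ stands for the parameters of both divisors.
\end{definition}

\begin{proposition}\label{prop:lie}
Every test space over $K$ is irreducible under $\mu,C_0,C_1,\dots$.
\end{proposition}

\begin{proof}
Let $\fg_D\subseteq\mathfrak{sl}(W_D)$ be generated by the traceless parts of these operators. It is irreducible by Lemma~\ref{lem:simple}, hence semisimple. It contains $C_d=EF^d$, which maps $W^d$ onto $W^1$ and kills the other levels. By (G1), $\fg_D$ is $\mathfrak{sl}(W_D)$ or $\mathfrak{sp}(W_D)$, which settles case (I). If it is $\mathfrak{sp}(W_D)$, then $W_D$ is similar to its dual, and $P_D=P_{-D}$ by Lemma~\ref{lem:recover}. This settles case (II). Case (III) follows in the same way from (G2) and Lemma~\ref{lem:recover}.
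\end{proof}

\section{The Frobenius structure}\label{sec:frob}

In this section $p$ is large. Let $v$ be the valuation with $v(p)=1$. Choose $\pi$ with $\pi^{p-1}=-p$ such that Dwork's series $\theta(y)=\exp\pi(y-y^p)=\sum\theta_jy^j$ satisfies $\theta(1)=\psi(1)$. We need the standard estimates
\begin{equation}\label{eq:theta}
v(\theta_j)\ge j\,\frac{p-1}{p^2}\quad(j\ge0),\qquad v(\theta_j)\ge\frac j{p-1}\quad(j<p^2).
\end{equation}
The second holds because $\theta(y)$ agrees modulo $y^{p^2}$ with the Artin--Hasse exponential of $\pi y$. Put
\[
\kappa=1-2/p,\qquad\beta=\kappa/p,
\]
so that $\kappa>v(\pi)$ and $\beta<(p-1)/p^2$. For a matrix of power series, $v_\rho$ denotes the Gauss valuation in which every variable has valuation $-\rho$.

\begin{proposition}\label{prop:frob}
The operators $\nabla_i=a_i\partial/\partial a_i+\pi\Omega_i(a)$ commute. There is a power series $\Gamma(a)=p^\mu U(a)$ with coefficients in $\End(W)\otimes\mathbb Q_p(\pi)$ that has the following properties.
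\begin{enumerate}[(i)]
\item $a_i\,\partial\Gamma/\partial a_i+p\pi\,\Omega_i(a^p)\,\Gamma=\pi\,\Gamma\,\Omega_i(a)$ for every $i$.
\item $U$ and $U^{-1}$ converge for $v(a_i)\ge-\beta$, and $v_\beta(U^{\pm1})\ge-O(1/p)$.
\item $U$ has integral coefficients, and $U\equiv1\pmod\pi$.
\item If $a$ is the Teichm\"uller lift of a point of $(\Fq^\times)^m$, the eigenvalues of $\Gamma_q(a)=\Gamma(a^{q/p})\cdots\Gamma(a^p)\Gamma(a)$ are the Frobenius eigenvalues of weight $d+1$ on \eqref{eq:H1}.
\end{enumerate}
\end{proposition}

\begin{proof}
For a variable $u$, let $\Psi_u$ send $u^j$ to $u^{j/p}$ if $p\mid j$, and to $0$ otherwise.

\emph{Step 1: the Bessel equation.} Consider overconvergent series in $u$ and $x/u$, modulo the image of $u\partial_u+\pi(u-x/u)$. The relations are
\begin{equation}\label{eq:red-u}
x/u\equiv u,\qquad y^{j+1}\equiv xy^{j-1}-(j/\pi)y^j\qquad(y\in\{u,x/u\},\ j\ge1).
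\end{equation}
In the basis $b_0=1$, $b_1=u$, the connection $x\partial_x+\pi x/u$ becomes $x\partial_x+\pi(e+xf)$. The operator $\Psi_u\circ\theta(u)\theta(x/u)$ induces a map $\mathfrak A(x)$ from the quotient with parameter $x$ to the quotient with parameter $x^p$. This is Dwork's Frobenius matrix \cite{Dwork}. It satisfies
\begin{equation}\label{eq:bessel}
x\mathfrak A'+p\pi(e+x^pf)\mathfrak A=\pi\mathfrak A(e+xf),
\end{equation}
and at a Teichm\"uller point the product $\mathfrak A(x^{q/p})\cdots\mathfrak A(x)$ has the Frobenius eigenvalues of $\Kl$.

Give $x$ the valuation $-2\beta$, and give $u$ the valuation $-\beta$ in the source and $-\kappa$ in the target. Multiplication by $\theta(u)\theta(x/u)$ does not lower valuations, by \eqref{eq:theta}. Neither does $\Psi_u$. Neither do the relations \eqref{eq:red-u} with parameter $x^p$, because $\kappa>v(\pi)$. So the coefficient of $b_k$ in $\mathfrak Ab_l$ converges for $v(x)\ge-2\beta$, and has valuation at least $k\kappa-l\beta$ there.

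\emph{Step 2: the variable $t$.} On $H$-valued series in $t$ consider
\[
\mathcal D_a=t\partial_t+\pi(E+tF-t),\qquad\Theta(a,t)=\theta(-t)\bigotimes_i\Sym^{k_i}\mathfrak A(a_it),\qquad\alpha=\Psi_t\circ\Theta.
\]
Modulo the image of $\mathcal D_a$ we have
\begin{equation}\label{eq:red-t}
t^{j+1}w\equiv t^j(j/\pi+E)(1-F)^{-1}w\qquad(w\in H,\ j\ge0).
\end{equation}
These relations identify the cokernel of $\mathcal D_a$ on polynomials with $H$, and the classes of the multiples of $t$ with $W$. The operators $a_i\partial/\partial a_i+\pi(e_i+a_itf_i)$ commute with each other and with $\mathcal D_a$, and by \eqref{eq:red-t} they induce the $\nabla_i$. By \eqref{eq:bessel}, $\alpha\mathcal D_a=p\mathcal D_{a^p}\alpha$, and $\alpha$ intertwines these operators with $a_i\partial/\partial a_i+p\pi(e_i+a_i^ptf_i)$.

Give each $a_i$ the valuation $-\beta$. Give $t$ and $b_1$ the valuation $-\beta$ in the source and $-\kappa$ in the target. By Step~1, $\alpha$ does not lower valuations. Neither do the relations \eqref{eq:red-t} with parameter $a^p$: in the target, $\sum a_i^pf_i$ lowers no valuation, and $j/\pi+E$ lowers valuations by at most $\kappa$. So the reduction extends to convergent series, and $\alpha$ induces a map $\Gamma(a)$ on $H$ that satisfies (i). It preserves $W$, because $\alpha$ preserves the multiples of $t$. Its block $H^l\to H^k$ has $v_\beta\ge k\kappa-l\beta$. Hence $U=p^{-\mu}\Gamma$ satisfies
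\begin{equation}\label{eq:U-bound}
v_\beta(U)\ge-3n/p.
\end{equation}

\emph{Step 3: proof of {\rm(ii)} and {\rm(iii)}.} Put
\[
\gamma(y)=\sum_{j\ge0}(-1)^j\theta_{pj}\,\pi^{-j}\,y(y+1)\cdots(y+j-1).
\]
By \eqref{eq:theta}, $v(\theta_{pj}\pi^{-j})$ is at least $j$ for $j<p$, and at least $j/2$ for all $j$. So $\gamma(0)=1$, and the coefficient of $y^k$ in $\gamma$ is divisible by $p^k$ for $k\le n$. At $x=0$ and $a=0$, the formulas \eqref{eq:red-u}--\eqref{eq:red-t} give
\[
\mathfrak A(0)=\gamma(-\pi e)\,p^\mu=p^\mu\gamma(-\pi e/p),\qquad\Gamma(0)=\gamma(\pi E)\bigotimes_i\Sym^{k_i}\mathfrak A(0).
\]
Therefore $U(0)=\gamma(\pi E/p)\bigotimes_i\Sym^{k_i}\gamma(-\pi e/p)$. In particular $U(0)\equiv1\pmod\pi$, and $U(0)-1$ raises levels.

Let $\vartheta=\sum a_i\partial/\partial a_i$. Summing (i) over $i$ gives
\begin{equation}\label{eq:U-ode}
\vartheta U=\pi\big(U\,C(a)-C(pa^p)\,U\big).
\end{equation}
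Let $U_j$ be the homogeneous part of $U$ of degree $j$. For $0<j<p$, \eqref{eq:U-ode} gives $v_0(U_j)\ge v(\pi)+v_0(U)$. For $j\ge p$, \eqref{eq:U-bound} gives $v_0(U_j)\ge\kappa-3n/p>0$. As $v_0(U_0)=0$, it follows that $v_0(U)=0$ and that $U_j\equiv0\pmod\pi$ for all $j>0$. This is (iii).

On $W$ the trace of $C(a)$ is that of $C_1$, so it equals $\sum\tau_ia_i$ with $\tau_i\in\mathbb Z$. By \eqref{eq:U-ode}, $\det U=\prod_i\theta(a_i)^{\tau_i}$, which is a unit of valuation $0$ on the polydisc $v(a_i)\ge-\beta$. Now \eqref{eq:U-bound} and Cramer's rule give (ii).

\emph{Step 4: proof of {\rm(iv)}.} Let $a$ be a Teichm\"uller point, and consider the series converging for $v(t)\ge-\kappa$. With the usual norm on $H$, the operator $\mathcal D_a$ is a perturbation of $-\pi t(1-F)$ by an operator of smaller norm. So it is injective, with cokernel $H$. Let $\alpha_q$ be the composite of the operators $\alpha$ at $a,a^p,\dots,a^{q/p}$. It is completely continuous, and $\alpha_q\mathcal D_a=q\mathcal D_a\alpha_q$. Dwork's trace formula gives
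\[
\Tr(\Gamma_q(a)\mid H)=(1-q)\Tr\alpha_q=-\sum_{t^{q-1}=1}\Tr\big(\Theta(a^{q/p},t^{q/p})\cdots\Theta(a,t)\big).
\]
By Step~1 and the Lefschetz formula, this is the trace of Frobenius on \eqref{eq:H1}. The same holds over every extension of $\Fq$, so the eigenvalues agree. On $H/W$ the map $\Gamma(a)$ acts as $\Theta(a,0)$, so the eigenvalues of $\Gamma_q(a)$ there are powers $q^k$ with $2k\le d$. Their number is the number of Jordan blocks of $E$ on $H$, which is that of the local monodromy at $t=0$. By \S\ref{sec:WD}, they are all the eigenvalues of weight at most $d$.
\end{proof}

On a test space, $\Gamma$ induces a matrix, again written $\Gamma=p^\mu U$, that satisfies (i)--(iii). We shall also change lifts. The $\Omega_i$ have entries in $\mathbb Z[a]$, so the $\nabla_i$ have norm at most $1$ on a polydisc of radius slightly larger than $1$. This gives the following.
\begin{itemize}
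\item[(T)] Let $a,a'$ be overconvergent maps to the unit polydisc with $a_i'=a_i\exp\xi_i$, where the $\xi_i$ are overconvergent and divisible by $p$. Then the Taylor series $\sum_\nu\xi^\nu\nabla^\nu/\nu!$ identifies the pullbacks of the connection along $a$ and $a'$, by an overconvergent matrix congruent to $1$ modulo $p$.
\end{itemize}

\section{The Wronskian}\label{sec:wronskian}

\subsection{A differential Galois group}

\begin{theorem}\label{thm:galois}
Let $V$ be a test space over an algebraically closed field $K$ of characteristic zero. Let $G$ be the differential Galois group of $M_D$, or of $M_D\oplus M_{D'}$ in case {\rm(III)}. Then $G$ is connected and reductive, and it acts irreducibly on $V$.
\end{theorem}

\begin{proof}
The group $G$ is reductive by Lemma~\ref{lem:simple}. A finite quotient of $G$ defines an \'etale covering of $\Gm$. This covering is unramified at $0$, where the residue $E$ is nilpotent, so it is trivial. Thus $G$ is connected.

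Suppose that $V$ is reducible. Then $s\partial_s+C(sa)$ on $V$ has a horizontal idempotent endomorphism other than $0$ and $1$. Its entries are polynomials in $s$, since $j+\ad E$ is invertible for $j\ne0$.

\emph{Step 1: an auxiliary prime.} The conditions on $a$ in the definitions of a divisor and of a test space are open. Specializing $a$ and the idempotent, we may assume that both are defined over a number field. Choose a prime $p$ that splits completely in this field, and embed the field in $\mathbb Q_p$. We take $p$ so big that the $a_i$ are units, that $p>\dim V$, and that only scalars commute with $\mu$ and all $C_j$ on $V$ modulo $p$. The last condition excludes finitely many primes, by Proposition~\ref{prop:lie}.

Replacing $s$ by $\pi s$ and conjugating by $\pi^\mu$ turns the connection into $s\partial_s+\pi C(sa)$. By (T) we may then replace $a$ by its Teichm\"uller representative, so that $a^p=a$. The idempotent now lies in the algebra $\mathcal A$ of horizontal endomorphisms that converge on some disc of radius greater than $1$. Write $\Gamma$ and $U$ for $\Gamma(sa)$ and $U(sa)$.

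\emph{Step 2: an endomorphism fixed by Frobenius.} The map $T\mapsto T(0)$ embeds $\mathcal A$ into the kernel of $\ad E$ on $\End V$. The formula $\phi(T)=\Gamma^{-1}T(s^p)\Gamma$ defines an automorphism of $\mathcal A$. Since $U(0)-1$ raises levels, $\phi$ is diagonalizable, with eigenvalues of the form $p^{-k}$. Moreover, if $T\ne0$ lies in the eigenspace $\mathcal A_k$ for $p^{-k}$, then the lowest component of $T(0)$ has level $k$. That component is killed by $\ad E$. The Jordan blocks of $\ad E$ are centred at level $0$, by \S\ref{sec:operators}, so $k\ge0$.

Thus $\mathcal A=\bigoplus_{k\ge0}\mathcal A_k$ is a graded algebra of finite dimension. The component of our idempotent in $\mathcal A_0$ is an idempotent with the same trace, so it is not scalar. Subtracting a scalar and rescaling, we find $T\in\mathcal A$ with $\Tr T=0$, $v_0(T)=0$ and
\begin{equation}\label{eq:fixed}
p^{-\mu}\,T(s^p)\,p^\mu=U\,T(s)\,U^{-1}.
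\end{equation}
Write $T=\sum T_{j,k}s^j$, with $T_{j,k}$ of level $k$. The left side of \eqref{eq:fixed} is $\sum p^{-k}T_{j,k}s^{pj}$, and the right side is integral and congruent to $T$ modulo $\pi$. Hence the components of $T$ of level $k\ne0$ vanish modulo $\pi$. The component of level $0$ reduces to a polynomial that is invariant under $s\mapsto s^p$, that is, to a constant. So $T\equiv T_{0,0}\pmod\pi$.

\emph{Step 3: growth.} If $T$ converges for $v(s)\ge-\rho$, where $0<\rho\le\beta$, then \eqref{eq:fixed} shows that it converges for $v(s)\ge-p\rho$. So it converges for $v(s)\ge-\kappa$. Applying $v_\beta$ to \eqref{eq:fixed} and using Proposition~\ref{prop:frob}(ii), we get
\begin{equation}\label{eq:growth}
v(T_{j,k})-k-j\kappa\ge v_\beta(T)-O(1/p)\qquad\text{for all }j,k.
\end{equation}
Choose $j,k$ with $v_\beta(T)=v(T_{j,k})-j\beta$. Then $j(\kappa-\beta)\le-k+O(1/p)$. The levels $k$ are $O(1)$, so $j=O(1)$, and $v_\beta(T)\ge-j\beta\ge-O(1/p)$. Now \eqref{eq:growth} gives $v(T_{j,1-j})\ge1-O(1/p)$ for every $j$. If $p$ was chosen big enough, then $T_{j,1-j}\equiv0\pmod{\pi^2}$.

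\emph{Step 4: conclusion.} In the equation $s\partial_sT+\pi\sum_is^i[C_i,T]=0$, take the part of level $1-j$ of the coefficient of $s^j$:
\[
jT_{j,1-j}+\pi\sum_{i=0}^j[C_i,T_{j-i,i-j}]=0.
\]
Divide by $\pi$ and reduce modulo $\pi$. By Steps~2 and~3 we obtain $[C_j,T_{0,0}]\equiv0$ for all $j$. As $T_{0,0}$ also commutes with $\mu$, its reduction is scalar. But this reduction is nonzero and traceless, and $p>\dim V$. This is a contradiction.
\end{proof}

\subsection{Arbitrary derivations}
Let $K$ be a field with a derivation $\partial$, and extend $\partial$ to $K(z)$ by $\partial z=0$. A test space $V$ over $K$ is \emph{moving} if $\partial P_D\ne0$ and, in case (III), also $\partial P_{D'}\ne0$. Put $N=\dim V$ and
\[
B=\sum_i\frac{\partial a_i}{a_i}\,\Omega_i(a),\qquad\nabla=\partial+zB,\qquad\Delta(z)=\det\big(\omega_V,\nabla\omega_V,\dots,\nabla^{N-1}\omega_V\big).
\]
The Wronskian $\Delta$ is a polynomial in $K[z]$ of degree at most $\binom N2$.

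\begin{theorem}\label{thm:wronskian}
If the characteristic of $K$ is zero or a large prime, then $\Delta\ne0$ for every moving test space over $K$.
\end{theorem}

\begin{proof}
There are finitely many choices for the type of $V$ and the multiplicities of the divisors. For each choice, the hypotheses and the equation $\Delta=0$ are finite Boolean combinations of polynomial conditions, with integer coefficients, on the $a_i$ and their derivatives. If there were counterexamples in infinitely many characteristics, an ultraproduct of them would be a counterexample in characteristic zero. So we may assume that $K$ has characteristic zero, and then that it is algebraically closed.

It suffices to show that $\mathcal V=V\otimes K(z)$ is simple as a module with the connection $\nabla$, since every nonzero vector is then cyclic. Suppose that it is not.

\emph{Step 1: a second connection.} Put $\nabla'=z\partial_z-\mu+zC(a)$. By Lemma~\ref{lem:identities},
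\[
[\nabla',\nabla]=z\big(B-[\mu,B]-\partial C\big)+z^2[C,B]=0.
\]
Also $\nabla'=z^\mu\big(z\partial_z+C(za)\big)z^{-\mu}$. So Theorem~\ref{thm:galois} applies to $\nabla'$, and $\mathcal V$ is simple for $\nabla'$.

Let $\mathcal N\ne\mathcal V$ be a simple $\nabla$-submodule, and put $\mathcal N_j=\sum_{i\le j}\nabla'^i\mathcal N$. These are $\nabla$-submodules, and $\nabla'^j$ induces a surjective morphism of $\nabla$-modules $\mathcal N\to\mathcal N_j/\mathcal N_{j-1}$. Their union is stable under $\nabla'$, so there is a least $j\ge1$ with $\mathcal N_j=\mathcal V$. Then $\mathcal V/\mathcal N_{j-1}\cong\mathcal N$. This gives a $\nabla$-horizontal endomorphism of $\mathcal V$ with image $\mathcal N$, which is not scalar.

\emph{Step 2: the algebra of horizontal endomorphisms.} Let $\mathcal A$ be the $K(z)$-span of the $\nabla$-horizontal endomorphisms of $\mathcal V$. It is an algebra and is stable under $\nabla'$. By differential Galois theory it corresponds to a $G$-stable subalgebra $A\subseteq\End V$ that properly contains the scalars, where $G$ is the group of Theorem~\ref{thm:galois}.

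If $J$ is the radical of $A$, then $JV$ is a proper $G$-stable subspace, so $J=0$. The connected group $G$ fixes the central idempotents of $A$, so $A$ is simple. Hence $V=V'\otimes V''$ with $A=\End V'$ and $\dim V'>1$. Derivations of $\End V'$ and $\End V''$ are inner, so this is a decomposition of modules over the derived Lie algebra $\fg$ of $G$.

By Theorem~\ref{thm:galois} in case (I), and (G1), the image of $\fg$ on $W_D$ is $\mathfrak{sl}$ or $\mathfrak{sp}$, and similarly on $W_{D'}$. So $\fg$ is simple in cases (I) and (II), and by (G2) it is the product of these two images in case (III). As $V$ is irreducible, no simple factor of $\fg$ acts nontrivially on both $V'$ and $V''$. So $A$ contains the image of some simple factor, and the associative algebra that it generates. This algebra is $\End V$ in cases (I) and (II), and we may assume that it is $\End W_D\otimes1$ in case (III). In all cases $\mathcal A$ contains the image of the embedding $\mathfrak{sl}(W_D)\otimes K(z)\to\End\mathcal V$.

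\emph{Step 3: degrees in $z$.} Let $Y\in\mathfrak{sl}(W_D)$, and write $Y=\sum g_iT_i$ with $g_i\in K(z)$ and $T_i$ horizontal. The derivation $\partial$ does not increase degrees in $z$, so the degrees of $\nabla^jY=\sum(\partial^jg_i)T_i$ are bounded as $j\to\infty$. The coefficient of $z^j$ in the polynomial $\nabla^jY$ is $(\ad B)^jY$. Hence $\ad B$ is nilpotent on $\mathfrak{sl}(W_D)$, and $B$ has only one eigenvalue on $W_D$. This contradicts Lemma~\ref{lem:spectrum}.
\end{proof}

\section{The geometric monodromy group}\label{sec:monodromy}

\begin{proposition}\label{prop:transfer}
Let $p$ be large. Let $X$ be a smooth affine geometrically connected curve over $\Fq$, with function field $K$, and let $\partial$ be a derivation of $K$. Let $V$ be a moving test space over $K$ whose parameters $a_i$ are units on $X$. Let $\mathcal V$ be the corresponding sheaf $\Sym^2\cW_D$, $\End^0\cW_D$ or $\cW_D\otimes\cW_{D'}$. Then $\Ggeom(\mathcal V)^0$ acts irreducibly.
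\end{proposition}

\begin{proof}
Suppose not. The hypotheses persist on finite \'etale coverings of $X$ and over extensions of $\Fq$. So we may assume that $\mathcal V$ is geometrically reducible. Its geometric endomorphisms then form a semisimple algebra of dimension greater than $1$. After $q$ is enlarged, Frobenius fixes the centre of this algebra, and so acts by an inner automorphism. It therefore fixes a nonscalar element. Thus $\mathcal F=\End^0\mathcal V$ has a nonzero global section over $\Fq$.

\emph{Step 1: passage to the isocrystal.} The sheaf $\mathcal F$ is self-dual and pure of weight $0$. So $q$ is an eigenvalue of Frobenius on $H^2_c(X\otimes\Fpbar,\mathcal F)$, while $H^1_c$ has weights at most $1$ \cite[3.3.1]{Deligne}. Hence the $L$-function of $\mathcal F$ has a pole at $1/q$.

By Proposition~\ref{prop:frob}(i),(ii), the connection $(\nabla_i)$ on $V$ and the matrix $\Gamma^{-1}$ define an overconvergent $F$-isocrystal on the torus of parameters \cite[\S2.5]{Berthelot}. Let $\mathcal M$ be its pullback to $X$, with the $q$-th power Frobenius. By Proposition~\ref{prop:frob}(iv) and self-duality, $\End^0\mathcal M$ has the same $L$-function as $\mathcal F$. On an affine curve, the trace formula of \'Etesse and Le Stum \cite{ELS} expresses this function as the quotient of the reversed characteristic polynomials of Frobenius on the rigid cohomology groups $H^1_c$ and $H^2_c$. So $q$ is an eigenvalue on $H^2_c$. By Poincar\'e duality \cite{Kedlaya}, $\End^0\mathcal M$ has a nonzero horizontal section $T$ that is fixed by Frobenius.

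\emph{Step 2: the generic point.} Lift $X$ to a smooth weakly complete algebra over the Witt vectors of $\Fq$. Choose lifts $\tilde a_i$ of the $a_i$ and a lift $\sigma$ of the $q$-th power map. Adjoin $\pi$, with $\sigma\pi=\pi$, and complete at the generic point of the special fibre. We obtain a discrete valuation ring $\mathcal O$ with uniformizer $\pi$, to which $\partial$ lifts, and
\[
\mathcal O/p=K[z]/(z^{p-1}),\qquad z=\pi\bmod p.
\]
On $V\otimes\mathcal O/p$, the connection of $\mathcal M$ in the direction $\partial$ is the operator $\nabla=\partial+zB$ of Section~\ref{sec:wronskian}. Multiplying $T$ by a power of $\pi$, we may assume that it has entries in $\mathcal O$ and is nonzero modulo $\pi$.

Let $w$ be the lowest level of $V$, and let $\Pi$ be the projection onto the line of $\omega=\omega_V$ along the higher levels. Then $p^{-w}\Gamma\equiv\Pi U\pmod p$. The inverse of the Frobenius of $\mathcal M$ has the matrix $\tau\,\Gamma_q(\tilde a)$, where $\tau\equiv1\pmod p$ is the matrix given by (T) for $\tilde a^q$ and $\sigma(\tilde a)$. Put $\Phi=q^{-w}\tau\,\Gamma_q(\tilde a)$. By Proposition~\ref{prop:frob}(iii), $\Phi$ is integral, and
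\[
\Phi\equiv\Pi\Phi\pmod p,\qquad\Phi\equiv\Pi\pmod\pi,\qquad\sigma(T)\,\Phi=\Phi\,T.
\]

\emph{Step 3: reduction modulo $p$.} We now compute over $\mathcal O/p$. There $\Phi\omega=\varepsilon\omega$ for a unit $\varepsilon$, and $\varepsilon\,\sigma(T\omega)=\Phi T\omega$ is a multiple of $\omega$. As $\sigma$ is injective on $\mathcal O/p$, we have $T\omega=c\omega$ for some $c$. The same equation then gives $\sigma(c)=c$, so $c\in\Fq[z]/(z^{p-1})$ and $\partial c=0$.

Thus $T-c$ commutes with $\nabla$ and kills $\omega$. It kills every $\nabla^j\omega$, and Cramer's rule gives $\Delta(z)(T-c)=0$. By Theorem~\ref{thm:wronskian}, $\Delta$ is a nonzero polynomial of degree at most $\binom N2$. Since $p$ is large, $\Delta$ is nonzero in $K[z]/(z^{p-1})$. So no entry of $T-c$ is a unit, and $T$ is scalar modulo $\pi$. As $\Tr T=0$ and $p>N$, this forces $T\equiv0\pmod\pi$, a contradiction.
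\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
We first normalize each $D=D_j$, using \eqref{eq:symmetries}. If $D=[a]+[a']$, replace it by $[1]+[aa']$. Then, as long as all the $a_i$ are $p$-th powers, replace them by their $p$-th roots. The process stops because $D$ is nonconstant. It affects neither the hypotheses nor the conclusion. Now some $da_i$ is nonzero. Hence $dP_D\ne0$: this is clear in degree $2$, and in higher degree $dP_D/P_D=-\sum k_i\,da_i/(y-a_i)$ with $0<k_i<p$.

Let $\mathcal V$ be one of the sheaves $\Sym^2\cW_{D_j}$, or $\End^0\cW_{D_j}$ with $D_j$ not even, or $\cW_{D_i}\otimes\cW_{D_j}$ with $i\ne j$. At a general point $x\in Z(\Fpbar)$, the parameters of each divisor remain distinct, the inequalities of Definition~\ref{def:test} hold, and a general tangent vector is killed by none of the $dP_{D_j}$. Choose a smooth affine curve through $x$ with such a tangent vector, and a finite field over which all data are defined. Proposition~\ref{prop:transfer} applies to this curve. The connected monodromy group of the curve is contained in that of $Z$, so the latter acts irreducibly on $\mathcal V$.

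By (G1), each $\Ggeom(\cW_{D_j})^0$ is $\SL$ or $\Sp$. In degree $2$ the rank is $2$ and these groups coincide. In higher degree the rank is at least $3$. If $D_j$ is even, then $\cW_{D_j}$ is self-dual by \eqref{eq:symmetries}, so the group is $\Sp$. If $D_j$ is not even, the irreducibility of $\End^0\cW_{D_j}$ excludes $\Sp$. Finally, (G2) and the irreducibility of the tensor products show that the joint group is the full product.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
We have $h^*\cW_n=\cW_D$ for the nonconstant divisor $D=[h_1]+\cdots+[h_n]$. Let $G$ be its geometric monodromy group. In case (i), $G^0=\Sp_{r(n)}$ by Theorem~\ref{thmB}. By \eqref{eq:symmetries}, $G$ preserves a nondegenerate bilinear form, which must be a multiple of the symplectic form. So $G=\Sp_{r(n)}$.

In the other cases $G^0=\SL_{r(n)}$, so $G$ is determined by $\det G$. By \cite[Th.~E(i)]{Ebadi}, the determinant of $h^*\cW_n$ is geometrically $\Lpsi{2^{n-1}(h_1+\cdots+h_n)}$. Since $2^{n-1}\in\Fp^\times$, this sheaf is trivial if $h_1+\cdots+h_n$ has the form $g^p-g$, and has order $p$ otherwise.
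\end{proof}

\section{Small characteristic}\label{sec:small}

\subsection{Coordinate lines}

\begin{proof}[Proof of Theorem~\ref{thmC}]
If two of the $c_i$ are equal, then $n\ge3$, and $\mathcal F=\cW_n|_{L_c}$ is reducible by \eqref{eq:split}. Suppose that they are distinct. Let $V$ be the generic stalk of $\mathcal F$, let $G=\Ggeom(\mathcal F)$, and let $\fg$ be its Lie algebra. We use the following facts from \cite[Th.~C]{Ebadi}.
\begin{enumerate}[(a)]
\item $\mathcal F[1]$ is the multiplicative middle convolution of $\Kl[1]$ with the pullback by $t\mapsto t^{-1}$ of $\mathcal M_c[1]$, where $\mathcal M_c=\Lpsi{-t}\otimes\bigotimes_{i\ge2}\Kl(c_it)$.
\item The inertia group $I_0$ acts unipotently, and the logarithm $\mathsf N$ of a generator satisfies $\mathsf N^2=0$.
\item All slopes at $\infty$ are at most $1$. The upper ramification group $I_\infty^{(1)}$ acts by the character of $\Lpsi{h_1}$ on a subspace of dimension $2^{n-1}$, and trivially on a complement, of dimension $r(n)-2^{n-1}<2^{n-1}$.
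\item $\det\mathcal F$ has geometric order $p$.
\end{enumerate}
By (d), it suffices to show that $\fg=\mathfrak{sl}(V)$.

\emph{Step 1: $V$ is irreducible under $G$.} Each $\Kl(c_it)$ has monodromy group $\SL_2$, and wild inertia at $\infty$ acts on its adjoint sheaf through the characters $1$ and $\Lpsi{\pm4\sqrt{c_it}}$ \cite[10.4.5 and 11.1]{GKM}. So no two of these sheaves are twists of each other, and their joint group is $\SL_2^{n-1}$ by (G2). Hence $\mathcal M_c$ is irreducible. The object $\Kl[1]$ has Euler characteristic $1$, so it is invertible for middle convolution \cite{Katz-Conv}. By (a), $\mathcal F$ is irreducible.

\emph{Step 2: a representation of $G$ that is trivial on $I_0$ is a sum of characters $\Lpsi{bh_1}$.} An irreducible constituent is a lisse sheaf $\mathcal E$ on $\mathbb A^1$ with slopes at most $1$. By the Grothendieck--Ogg--Shafarevich formula, every twist $\mathcal E\otimes\Lpsi{bh_1}$ has Euler characteristic at least $0$. If no twist were trivial, all of them would have $H^0_c=H^2_c=0$, and hence no compactly supported cohomology at all. The Fourier transform of $\mathcal E$ would then vanish, which is impossible.

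\emph{Step 3: $V$ is irreducible under $\fg$.} By (b), $I_0$ maps into $G^0$, so Step~2 applies to $\End_{G^0}(V)$. A constituent $\Lpsi{bh_1}$ gives an isomorphism $\mathcal F\otimes\Lpsi{bh_1}\cong\mathcal F$. The multiplicities in (c) are unequal, so $b=0$. Hence $\End_{G^0}(V)=\End_G(V)$ consists of scalars. This finishes the proof for $n=2$, where $\dim V=2$. From now on $n\ge3$, and both multiplicities in (c) are positive.

\emph{Step 4: $\fg$ is simple.} Let $\nu$ be the projection onto the first subspace in (c) along the second. Some element of $I_\infty^{(1)}$ acts as $\zeta\nu+(1-\nu)$, with $\zeta$ of order $p$. As $1,\zeta,\zeta^{-1}$ are distinct, conjugation by this element has the same eigenspaces in $\End V$ as $\ad\nu$. So $\ad\nu$ preserves $\fg$. By Step~3, $\nu$ differs by a scalar from an element of $\fg$.

It follows that $I^{(1)}_\infty$, like $I_0$, preserves each simple factor of $\fg$. By Step~2, the permutation representation of $G$ on the set of factors is trivial. Each factor is thus a representation of $G$ on which $G^0$ acts nontrivially. By Step~2 again, $\mathsf N$ has a nonzero component in each factor. Now $V$ is a tensor product of faithful representations of the factors, so two factors would give $\mathsf N^2\ne0$. Hence $\fg$ is simple.

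\emph{Step 5: conclusion.} Apply (G3) to $\nu$. If $\fg\ne\mathfrak{sl}(V)$, the multiplicities are $\binom jk$ and $\binom j{k-1}$ with $2\le k\le j-1$. Both are at least $j$, so the larger one, which is $2^{n-1}$, exceeds $j$. But by Legendre's formula, a prime power dividing a binomial coefficient $\binom ji$ is at most $j$. Therefore $\fg=\mathfrak{sl}(V)$.
\end{proof}

\subsection{Characteristic three}

\begin{proposition}\label{prop:three}
Let $p=3$. There are a smooth curve $Z$ and nonconstant units $a,b$ on $Z$ such that $2[a]$ and $2[b]$ are inequivalent, while $\Ggeom(\cW_{2[a]}\oplus\cW_{2[b]})^0\cong\SL_2$. In particular Theorem~\ref{thmB} fails for $p=3$.
\end{proposition}

\begin{proof}
By Katz and Livn\'e \cite{KL}, the elliptic curve $\mathcal E_x\colon y^2=w^3+w^2-x$, with $j$-invariant $1/x$, has $q+1+\sum_{u\ne0}\psi_q(u+x/u)$ points over $\Fq$. So $\Kl$ is geometrically the first cohomology of this family. Take $x$ transcendental, and choose an isogeny of degree $2$ from $\mathcal E_x$ over an algebraic closure of $\mathbb F_3(x)$. Its target is isomorphic to some $\mathcal E_{x'}$. Let $a^2=x$ and $b^2=x'$, and let $Z$ be a smooth curve on which $a,b$ are units and the isogeny is defined. Then $\Kl(a^2)\cong\Kl(b^2)$, and \eqref{eq:symmetries} gives the assertion on the monodromy group.

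If $2[a]$ and $2[b]$ were equivalent, one of $x,x'$ would be a $3^k$-th power of the other. Composing the isogeny or its dual with Frobenius would give an endomorphism of degree $2\cdot3^k$ of an elliptic curve with transcendental $j$-invariant. Such a curve has endomorphism ring $\mathbb Z$, so this is impossible.
\end{proof}

By \eqref{eq:split}, both sheaves occur in the restriction of $\cW_4$ to the curve $(a,a,b,b)$.

\section{Equidistribution}\label{sec:equi}

\begin{proof}[Proof of Theorem~\ref{thmD}]
Let $\cW_n^0$ be the constant twist of $\cW_n$ whose traces are the normalized sums. It is pure of weight $0$, and its arithmetic determinant is $\Lpsi{2^{n-1}(h_1+\cdots+h_n)}$ by \cite[Th.~E(i)]{Ebadi}. Choose $q_0$ such that $Z$ and $h$, and in case (ii) of Theorem~\ref{thmA} also $g$, are defined over $\mathbb F_{q_0}$.

If the geometric group of $h^*\cW_n^0$ is $\SL_{r(n)}$ or $\SL^{(p)}_{r(n)}$, the determinant shows that it contains the arithmetic group. If it is $\Sp_{r(n)}$, the traces are real, because $\overline{\Sigma_n(h)}=\Sigma_n(-h)=\Sigma_n(h)$. So $h^*\cW_n^0$ is arithmetically self-dual, and the arithmetic group preserves the symplectic form. In every case the two groups are equal, and the result follows from Deligne's equidistribution theorem \cite[3.5.3]{Deligne}, \cite[Th.~9.2.6]{KatzSarnak}.
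\end{proof}

\end{document}
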